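# The pollution effect on arbitrary meshes: sharp lower bounds for Galerkin discretisations of the Helmholtz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite elements of degree $p$ solve a nontrapping Helmholtz problem accurately when $k(kh)^{2p}$ is small, and $O(k^d)$ unknowns suffice when $p\gtrsim\log k$. Evidence that these conditions are necessary has come from uniform grids and from experiments. We prove their necessity without assuming any grid structure.

- On every mesh, accuracy requires $c\,k^{d+d/(2p)}$ elementwise degrees of freedom, with $c$ independent of $p$.
- Every accurate conforming Galerkin space, polynomial or not, has mean dimension at least $c(\log k/\log\log k)^{d-1}$ on cubes of side $1/k$. This order is attained.
- On quasi-uniform meshes, the known preasymptotic error bounds are attained, with or without trapping.
- On such meshes, every solution of the homogeneous equation that satisfies a doubling condition is polluted.

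The main tool is the elliptic-projection duality argument, run in reverse.

## 1. Setting and previous results

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain and let $k\ge1$. We use the weighted norms
$$|v|_{j,U}=k^{-j}|v|_{H^j(U)},\qquad \|v\|_{j,U}^2=\sum_{l\le j}|v|_{l,U}^2,\qquad \|v\|_U=\|v\|_{L^2(U)},$$
and omit $U$ when $U=\Omega$. Put
$$P=-k^{-2}\Delta-1,\qquad a_0(u,v)=\int \big(k^{-2}\nabla u\cdot\nabla\bar v-u\bar v\big).$$

A *Helmholtz problem* is a $k$-dependent sesquilinear form $a$ on a closed subspace $H\subset H^1(\Omega)$ with the following properties.

- **(A1)** $|a(u,v)|\le M\|u\|_1\|v\|_1$ and $\operatorname{Re}a(v,v)\ge2\alpha\|v\|_1^2-\gamma\|v\|^2$, with $M,\alpha,\gamma>0$ independent of $k$.
- **(A2)** The operator $H\to H^*$ defined by $a$ is invertible for the values of $k$ considered.
- **(A3)** There is a fixed nonempty open set $G\subset\Omega$ with $H_0^1(G)\subset H$, such that $a(u,v)=a_0(u,v)$ whenever $u$ or $v$ has compact support in $G$.

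This allows obstacles, coefficients that vary outside $G$, and closed cavities. It allows truncation by a Dirichlet-to-Neumann (DtN) map, an impedance condition or a perfectly matched layer (PML).

The *solution with source $f$* is the $u\in H$ with $a(u,\cdot)=(f,\cdot)$. Let $\rho=\rho(k)$ be the norm of $f\mapsto u$ on $L^2(\Omega)$. For nontrapping problems $\rho\asymp k$.

Let $V_h\subset H$ be finite-dimensional. A *Galerkin approximation* of $u\in H$ is a $u_h\in V_h$ with $a(u-u_h,v_h)=0$ for all $v_h\in V_h$. We write $\operatorname{dist}(u,V_h)=\min_{v_h\in V_h}\|u-v_h\|_1$.

**Known upper bounds.** Consider elements of fixed degree $p$ and mesh width $h$, and put
$$\eta=(kh)^p.$$
Galkowski and Spence [11], [12, §3.1] treat $C^{p,1}$ boundaries and interfaces, with piecewise $C^{p-1,1}$ coefficients. They prove that if $\rho\eta^2$ is sufficiently small, then $u_h$ exists, is unique, and satisfies
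$$\|u-u_h\|_1\le C(1+\rho\eta)\operatorname{dist}(u,V_h),\tag{1}$$
and therefore
$$\|u-u_h\|_1\le C(\eta+\rho\eta^2)\|u\|_{p+1}.\tag{2}$$
This builds on [3, 5, 6, 13, 20] and was extended to Cartesian PMLs in [8].

Melenk and Sauter [17] proved $k$-uniform quasi-optimality when $kh/p$ is small and $p\gtrsim\log k$, so that $O(k^d)$ unknowns suffice. The most general versions are in [8, 9].

**Known lower bounds.**

- Ihlenburg and Babuška [13] analysed uniform one-dimensional meshes. Ainsworth [1] computed the dispersion relation on uniform tensor-product grids.
- Babuška and Sauter [2] showed that pollution can be avoided in one dimension, but not by a fixed translation-invariant stencil on a uniform two-dimensional grid.
- On unstructured meshes, Lin, Xie and Xu [14] and Galkowski [7] bounded the best-approximation error from below. This accounts for the term $\eta$ in (2), but not for the pollution term $\rho\eta^2$.
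- Galkowski, Rachh and Spence [10] used quasimodes to prove pollution for boundary element methods.

For finite elements, the survey [12, §2.1] says that the upper bounds "are observed empirically to be optimal when the mesh is uniform". I know of no earlier lower bound for the pollution term on unstructured meshes in dimension $d\geq2$.

## 2. New results

Fix an open cube $D\Subset G$ and an integer $m\ge0$. We measure accuracy by
$$E_m(V_h)=\sup_{0\ne f\in H^m(\Omega)}\frac{\|u-u_h\|}{\|u\|+\|f\|_m},$$
where $u$ is the solution with source $f$. We set $E_m=\infty$ if the Galerkin matrix is singular.

Fix any $E_*\in(0,1)$ and call $V_h$ *accurate* if $E_m(V_h)\le E_*$. This is a weak requirement. The error is measured only in $L^2$, sources oscillating faster than $k$ are discounted, and the approximation $u_h=0$ already gives a quotient below $1$.

Constants $c,C,k_0$ may depend on the problem and on $D,m,E_*$. They never depend on $k$. In Theorem A and Theorem B(i) they do not depend on $V_h$ in any way.

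### Arbitrary meshes and degrees

**Theorem A.** Suppose that $D$ is, up to a null set, a finite disjoint union of open convex cells $K$. Suppose that every $v_h\in V_h$ is a polynomial of degree at most $p_K$ on $K$, where $1\le p_K\le p$. If $k\ge k_0$ and $V_h$ is accurate, then
$$N:=\sum_Kp_K^d\ \ge\ c\,k^{\,d+d/(2p)}.$$
In particular, $N=O(k^d)$ forces $p\gtrsim\log k$.

For a simplicial mesh, take the cells to be the intersections of the elements with $D$. Grading, anisotropy and hanging nodes are all allowed. On a shape-regular mesh, $N$ is comparable to the number of nodes of the elements meeting $D$.

For smooth nontrapping problems the bound is attained. For fixed $p\le m$ this follows from (2). For $p\asymp\log k$ it follows from [9, 17], under their regularity assumptions.

### Arbitrary spaces

Let $n(V_h)$ be the mean of $\dim(V_h|_Q)$ over the cubes $Q\subset D$ of the grid $k^{-1}\mathbb Z^d$.

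**Theorem B.**

(i) Let $d\ge2$ and $k\ge k_0$. Every accurate space $V_h\subset H$ satisfies
$$n(V_h)\ge c\Big(\frac{\log k}{\log\log k}\Big)^{d-1}.$$

(ii) Let $d\in\{2,3\}$, and consider the free-space problem on a ball with the exact DtN condition. For $k\geq k_0$ there are accurate spaces, quasi-optimal uniformly in $k$, with $n(V_h)\le C(\log k/\log\log k)^{d-1}$.

Part (i) covers splines, partition-of-unity spaces with plane waves, and conforming multiscale spaces. For comparison, the $hp$-FEM with $p\asymp\log k$ and $kh\asymp p$ has $n(V_h)\asymp(\log k)^d$.

Suppose that $V_h$ is spanned by $O(k^d)$ functions whose supports have diameter at most $\ell/k$, with $\ell\ge1$. Then $n(V_h)=O(\ell^d)$, so accuracy forces
$$\ell\gtrsim(\log k/\log\log k)^{(d-1)/d}.$$
Thus, for $d\ge2$, no conforming Galerkin method whose basis functions extend over a bounded number of wavelengths is free of pollution.

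### Sharpness of (1) and (2), including trapping

In the remaining results $p$ is fixed. Constants may depend on $p$ and on the constants in the hypotheses. Fix $c_{\rm reg}>0$, and call a simplex *$h$-regular* if its diameter is at most $h$ and its inradius is at least $c_{\rm reg}h$.

Let $\Omega$ be divided into finitely many fixed Lipschitz subdomains $\Omega_i$, and take Sobolev norms piecewise. We use two hypotheses.

**(R)** If $v\in H$ satisfies $a(v,\cdot)=(f,\cdot)$ or $a(\cdot,v)=(\cdot,f)$, then
$$\|v\|_{p+2}\le C(\|v\|+\|f\|_p),\qquad \|v\|\le C(\|f\|+|v|_1+|v|_2).$$

**(M)** For $v\in H$ we have $\operatorname{dist}(v,V_h)\le C\eta\|v\|_{p+1}$. Moreover, each $\Omega_i$ contains non-overlapping $h$-regular simplices on which the functions of $V_h$ are polynomials of degree at most $p$. These simplices cover $\Omega_i$ except for points within $Ch$ of $\partial\Omega_i$.

The first inequality in (R) is the elliptic regularity used in [11], with one more derivative. The second follows directly from the equation $-k^{-2}\operatorname{div}(A\nabla v)-\mu v=f$ when $A$ is piecewise Lipschitz and $|\mu|\ge c$. Hypothesis (M) describes a quasi-uniform mesh that may be curved along boundaries and interfaces.

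**Theorem C.** Assume (R) and (M). There is $c_0>0$ such that, for $k\ge k_0$ and $kh\le c_0$, some $u\in H$ has a Galerkin approximation $u_h\ne u$ with
$$\|u-u_h\|_1\ge c\min\{1,\ \eta+\rho\eta^2\}\,\|u\|_{p+1},\tag{3}$$
$$\|u-u_h\|\ge c\min\{\rho\eta,\ \eta^{-1}\}\operatorname{dist}(u,V_h).\tag{4}$$

So, wherever (1) and (2) apply, their best constants are comparable to $1+\rho\eta$ and $\eta+\rho\eta^2$. This holds on each such mesh and at each large wavenumber, however large $\rho(k)$ is.

### Individual solutions

Theorems A–C concern the worst data. The next result is local and applies to each solution separately.

**Theorem D.** Let $G_0\Subset G$ be bounded open sets and let $\kappa>0$. Let $X_h$ be the continuous piecewise polynomials of degree at most $p$ on a conforming mesh of $h$-regular simplices covering $G$. There are $c,c_0,k_0>0$ such that the following holds for $k\ge k_0$ and $kh\le c_0$.

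Suppose that $u\in H^1(G)$ satisfies $Pu=0$ in $G$ and $\|u\|_{G_0}\ge\kappa\|u\|_{1,G}$. Suppose that $u_h\in X_h$ satisfies $a_0(u_h,v_h)=0$ for all $v_h\in X_h$ with compact support in $G$. Then
$$\|u-u_h\|_{1,G}\ge c\min\{1,\ (kh)^p+k(kh)^{2p}\}\,\|u\|_{1,G}.$$

No boundary condition is imposed on $u_h$, so no treatment of the boundary can remove this error.

**Corollary E.** Let $d\in\{2,3\}$. Let $u$ be the total field for scattering of a plane wave by a nontrapping scatterer satisfying (R), with the exact DtN condition on a sphere. Use Lagrange elements of degree $p$ satisfying (M), on a mesh that is conforming and $h$-regular in a fixed annulus around the scatterer. If $k\ge k_0$ and $k(kh)^{2p}$ is sufficiently small, then for every incident direction
$$\frac{\|u-u_h\|_1}{\|u\|_1}\asymp(kh)^p+k(kh)^{2p}.$$

**Scope.** All results concern the standard form $a$, with equal conforming trial and test spaces. They make no claim about stabilised, discontinuous, least-squares or Petrov–Galerkin methods. In that respect Theorem B complements [2], which allows modified stencils but requires a uniform grid.

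## 3. Reversing the elliptic projection

Chen, Wu and Xu [4] analyse an indefinite problem in three steps. They make the form coercive by changing its zeroth-order term. They project with the coercive form. They then use duality to bound the Galerkin error by a product of two approximation errors times a resolvent bound. The technique goes back to [6, 20], and the use of a smoothing zeroth-order term is due to [11].

We make the two approximation errors equal. Their product is then a square, and coercivity bounds it from below.

**Lemma 1.** There is a self-adjoint operator $S$ on $L^2(\Omega)$ with $\|Sv\|_j\le C_j\|v\|$ for every $j\geq 0$, such that $\tilde a(u,v):=a(u,v)+(Su,v)$ satisfies
$$\operatorname{Re}\tilde a(v,v)\ge\alpha\|v\|_1^2\qquad(v\in H).$$

*Proof.* Let $v^0$ be the extension of $v$ by zero. Let $\Phi$ be the Fourier projection onto $|\xi|\le\Lambda k$, and set $Sv=\gamma(\Phi v^0)|_\Omega$. This operator is self-adjoint, and the norm bounds follow from Plancherel's theorem.

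On a Lipschitz domain, extension by zero is bounded on $H^{1/4}$ [15, Ch. 3]. By interpolation, $\|v^0\|_{H^{1/4}(\mathbb R^d)}\le Ck^{1/4}\|v\|_1$. Hence $\|(1-\Phi)v^0\|_{\mathbb R^d}\le C\Lambda^{-1/4}\|v\|_1$, and
$$(Sv,v)=\gamma\|\Phi v^0\|_{\mathbb R^d}^2\ge\gamma\|v\|^2-C\Lambda^{-1/2}\|v\|_1^2.$$
Fix $\Lambda$ large and use (A1). ∎

Define the *elliptic projection* $\Pi:H\to V_h$ by $\tilde a(z-\Pi z,v_h)=0$ for all $v_h\in V_h$. By the Lax–Milgram lemma it exists for every $V_h$, and $\|\Pi z\|_1\le C\|z\|_1$.

**Lemma 2.** Let $z\in H$ and $g\in L^2(\Omega)$ satisfy $a(\cdot,z)=(\cdot,g)$. Put $y=z-\Pi z$, let $w$ be the solution with source $Sy$, and put $u=z+w$.

Then $u_h=\Pi z$ is a Galerkin approximation of $u$. Its error $e=u-u_h=y+w$ satisfies
$$\|e\|\,\|g\|\ge\alpha\|y\|_1^2,\qquad M\|e\|_1\ge\alpha\|y\|_1.\tag{5}$$

*Proof.* For every $v\in H$,
$$a(e,v)=a(y,v)+(Sy,v)=\tilde a(y,v).$$
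This vanishes for $v\in V_h$, which proves the first claim. Taking $v=z$ gives
$$(e,g)=a(e,z)=\tilde a(y,z)=\tilde a(y,y).$$
Taking $v=y$ gives $a(e,y)=\tilde a(y,y)$. Both inequalities in (5) now follow from Lemma 1. ∎

Define
$$\varepsilon(V_h)=\sup_{|\theta|=1}\ \min_{v_h\in V_h}\|e^{ik\theta\cdot x}-v_h\|_{1,D}.$$

**Proposition 3.** Every finite-dimensional $V_h\subset H$ satisfies
$$E_m(V_h)\ge\frac{k\,\varepsilon(V_h)^2}{k\,\varepsilon(V_h)^2+C}.$$
In particular, every accurate space satisfies
$$\varepsilon(V_h)\le Ck^{-1/2}.\tag{6}$$

*Proof.* We may assume that the Galerkin matrix is invertible. Fix $\chi\in C_c^\infty(G)$ with $\chi=1$ on $D$. For $|\theta|=1$ put $z=\chi e^{ik\theta\cdot x}$ and
$$g=Pz=-(2ik^{-1}\theta\cdot\nabla\chi+k^{-2}\Delta\chi)\,e^{ik\theta\cdot x}.$$
Then $\|z\|_1\le C$ and $\|g\|_m\le C/k$. By (A3), both $a(z,\cdot)=(g,\cdot)$ and $a(\cdot,z)=(\cdot,g)$.

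Apply Lemma 2. The function $u$ has source $f=g+Sy$, and $\|f\|_m\le C$. Also $\|u\|\le\|e\|+\|\Pi z\|\le\|e\|+C$. Therefore
$$E_m(V_h)\ge\frac{\|e\|}{\|e\|+C}.$$
By (5), $\|e\|\ge ck\min_{v_h}\|e^{ik\theta\cdot x}-v_h\|_{1,D}^2$. Take the supremum over $\theta$. ∎

The same pair $z,g$ shows that $\rho\ge ck$ for every Helmholtz problem.

## 4. Proof of Theorem A

**Step 1: $N\ge ck^d$.** Fix a nonzero $\phi\in C_c^\infty((0,1)^d)$ and let $R\ge1$. For large $k$, the cube $D$ contains $J\ge c(k/R)^d$ disjoint cubes $x_j+(0,R/k)^d$. The functions
$$u=e^{ikx_1}\sum_{j=1}^Jb_j\,\phi\big(k(x-x_j)/R\big),\qquad b\in\mathbb C^J,$$
where $x_1$ in the exponent denotes the first coordinate, form a $J$-dimensional space. Since the supports are disjoint, $\|Pu\|_m\le CR^{-1}\|u\|$, with $C$ independent of $R$. Fix $R$ so that $(1+C/R)^{-1}>E_*$.

We have $\dim(V_h|_D)\le\sum_K(p_K+1)^d\le2^dN$. If $J>2^dN$, some nonzero $u$ of the above form is $L^2$-orthogonal to $V_h$. Then $\|u-u_h\|\ge\|u\|$, so $E_m>E_*$, a contradiction. Hence $N\ge ck^d$.

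**Step 2: a lower bound for $\varepsilon(V_h)$.** Call a cell *large* if $|K|\ge p_K^d|D|/(2N)$. The other cells have total volume at most $|D|/2$. Put
$$\tau=\min\Big\{\frac1k,\ \frac12\Big(\frac{|D|}{2N}\Big)^{1/d}\Big\}.$$
By Step 1, $\tau\ge cN^{-1/d}$.

Let $K$ be large. Its closure contains a segment $[b,b+\ell\omega]$ with $|\omega|=1$ and
$$\ell=\operatorname{diam}K\ge|K|^{1/d}\ge2p_K\tau.$$
The set $K'=\frac12(b+K)$ has volume $2^{-d}|K|$. By convexity, $K'+t\omega\subset K$ for $0\le t\le\ell/2$.

Choose a coordinate $j$ with $|\omega_j|\ge d^{-1/2}$. For $v_h\in V_h$ put
$$r=k^{-1}\partial_\omega(e^{ikx_j}-v_h),$$
and let $\delta r(x)=r(x+\tau\omega)-r(x)$. The operator $\delta^{p_K}$ annihilates the polynomial $\partial_\omega v_h|_K$, whose degree is less than $p_K$. Hence, on $K'$,
$$|\delta^{p_K}r|=|\omega_j|\,\big|2\sin(k\tau\omega_j/2)\big|^{p_K}\ge d^{-1/2}\,2^{p_K}\Big(\frac{k\tau}{\pi\sqrt d}\Big)^{p_K}.$$
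On the other hand, $\|\delta^{p_K}r\|_{K'}\le2^{p_K}\|r\|_K$. Since $k\tau\le1$ and $p_K\le p$, we obtain
$$\|e^{ikx_j}-v_h\|_{1,K}^2\ge\|r\|_K^2\ge\frac{|K|}{2^dd}\Big(\frac{k\tau}{\pi\sqrt d}\Big)^{2p}.$$
One value of $j$ serves for large cells of total volume at least $|D|/(2d)$. Summing over those cells gives
$$\varepsilon(V_h)\ge\big(c\,kN^{-1/d}\big)^p,$$
with $c$ independent of $p$.

**Step 3.** By (6), $c\,kN^{-1/d}\le C^{1/p}k^{-1/(2p)}$. Since $C^{1/p}\le\max\{1,C\}$, the theorem follows. ∎

The proof also applies when some cells are parallelepipeds carrying tensor-product polynomials of degree $p_K$. For such a cell, take the segment to be a longest edge.

## 5. Proof of Theorem B

### The lower bound

For an integer $L\ge2$, let
$$\Sigma=\Big\{\frac l{L\sqrt d}:\ l=0,\dots,L-1\Big\},\qquad \Theta=\Big\{\big(\theta',\sqrt{1-|\theta'|^2}\big):\ \theta'\in\Sigma^{d-1}\Big\}.$$
The set $\Theta$ consists of $L^{d-1}$ unit vectors. Let $Q_0=(0,1)^d$.

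**Lemma 4.** If $W\subset L^2(Q_0)$ is a subspace with $\dim W<L^{d-1}$, then
$$\sum_{\theta\in\Theta}\ \min_{w\in W}\|e^{i\theta\cdot y}-w\|_{Q_0}^2\ge L^{-CL},$$
where $C$ depends only on $d$.

*Proof.* Let $w_\theta$ be the minimisers. They are linearly dependent, so $\sum b_\theta w_\theta=0$ for some $b$ with $\sum|b_\theta|^2=1$. Put $F=\sum b_\theta e^{i\theta\cdot y}$. By the Cauchy–Schwarz inequality, the sum in the lemma is at least $\|F\|_{Q_0}^2$.

Choose $\vartheta\in\Theta$ with $|b_\vartheta|\ge L^{-(d-1)/2}$. Let $\tau=1/(2L)$, let $T_j$ be translation by $\tau$ in the $j$th coordinate, and put
$$\mathcal D=\prod_{j=1}^{d-1}\ \prod_{s\in\Sigma\setminus\{\vartheta_j\}}\big(T_j-e^{i\tau s}\big).$$
There are $q=(d-1)(L-1)$ factors, and the total shift in each coordinate is less than $1/2$. So
$$\|\mathcal DF\|_{(0,1/2)^d}\le2^q\|F\|_{Q_0}.$$
The operator $\mathcal D$ annihilates $e^{i\theta\cdot y}$ for every $\theta\in\Theta\setminus\{\vartheta\}$. Each factor multiplies $e^{i\vartheta\cdot y}$ by a number of modulus $|e^{i\tau\vartheta_j}-e^{i\tau s}|\ge(\pi\sqrt d\,L^2)^{-1}$. Hence
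$$\|F\|_{Q_0}\ge2^{-d/2}L^{-(d-1)/2}\big(2\pi\sqrt d\,L^2\big)^{-q},$$
which proves the lemma. ∎

Let $L\ge2$ be the least integer with $L^{d-1}>2n(V_h)$. At least half of the grid cubes $Q\subset D$, and so at least $ck^d$ of them, have $\dim(V_h|_Q)<L^{d-1}$.

Rescale each such cube to $Q_0$. Translation multiplies a plane wave by a constant of modulus one, so Lemma 4 applies. Summing over these cubes gives
$$L^{d-1}\varepsilon(V_h)^2\ge cL^{-CL}.$$
With (6), this yields $L\log L\ge c\log k$ for large $k$. Hence $L\ge c\log k/\log\log k$. By minimality of $L$, we have $2n(V_h)\ge(L-1)^{d-1}$. This proves (i).

### The construction

We use a partition-of-unity space, in the sense of [16].

**Lemma 5.** For $0<\sigma\le1$ and integer $L\ge3$, there is a space $V_h\subset H^1(\Omega)$ with $n(V_h)\le C\sigma^{-d}L^{d-1}$ such that
$$\operatorname{dist}(v|_\Omega,V_h)\le C\sigma\big(\|Pv\|_{\mathbb R^d}+(C/L)^L\|v\|_{\mathbb R^d}\big)\qquad\text{for all }v\in H^2(\mathbb R^d).$$
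Here $C$ depends only on $d$.

*Proof.* Rescale so that $k=1$. Put
$$t_\theta(y)=\sum_{l\le L}\frac{(i\theta\cdot y)^l}{l!},\qquad W=\{\text{affine functions}\}+\operatorname{span}\{t_\theta:|\theta|=1\}.$$
The map $\theta\mapsto t_\theta$ is polynomial of degree at most $L$. The restrictions to the unit sphere of polynomials of that degree form a space of dimension $O(L^{d-1})$. Therefore $\dim W\le CL^{d-1}$.

Let $\phi_j$, $j\in\mathbb Z^d$, be the tensor-product hat functions of the grid $\sigma\mathbb Z^d$. Their supports are $\omega_j=\sigma j+[-\sigma,\sigma]^d$. Let $V_h$ consist of the restrictions to $\Omega$ of the sums
$$\sum_j\phi_j(x)\,w_j(x-\sigma j),\qquad w_j\in W.$$
A unit cube meets at most $C\sigma^{-d}$ of the $\omega_j$. This gives the bound on $n(V_h)$.

Put $B=\|Pv\|_{\mathbb R^d}+(C/L)^L\|v\|_{\mathbb R^d}$. Split $v=v_{\rm lo}+v_{\rm hi}$ by a sharp Fourier cutoff at $|\xi|=2$. Then $\|v_{\rm hi}\|_{H^2(\mathbb R^d)}\le CB$. Define
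$$w_j(y)=(2\pi)^{-d/2}\int_{|\xi|\le2}e^{i\sigma j\cdot\xi}\,t_{\xi/|\xi|}(y)\,\hat v(\xi)\,d\xi\ \in W.$$

For $y\in[-1,1]^d$, $0<|\xi|\le2$ and $|\beta|=2$, comparison with $e^{iy\cdot\xi/|\xi|}$ gives
$$\big|\partial_y^\beta\big(e^{i\xi\cdot y}-t_{\xi/|\xi|}(y)\big)\big|\le C\big||\xi|^2-1\big|+(C/L)^L.$$
The ball $|\xi|\le2$ lies in $[-\pi/\sigma,\pi/\sigma]^d$. Parseval's identity for Fourier series on that cube therefore gives
$$\sum_j\big|\partial_y^\beta\big(v_{\rm lo}(\sigma j+y)-w_j(y)\big)\big|^2\le C\sigma^{-d}B^2.$$
Integrate over $y\in[-\sigma,\sigma]^d$ and add the contribution of $v_{\rm hi}$. With $r_j=v-w_j(\cdot-\sigma j)$, this gives
$$\sum_j|r_j|_{H^2(\omega_j)}^2\le CB^2.$$

By Poincaré's inequality, we can add an affine function to each $w_j$ so that
$$\|r_j\|_{\omega_j}+\sigma\|\nabla r_j\|_{\omega_j}\le C\sigma^2|r_j|_{H^2(\omega_j)}.$$
The approximation error is $\sum_j\phi_jr_j$. Since $|\nabla\phi_j|\le C/\sigma$ and the overlap is bounded, its $H^1$ norm is at most $C\sigma B$. ∎

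The problem in (ii) satisfies (A1)–(A3); see [17]. We also use the standard free resolvent bound [17]: if $U$ is outgoing and $PU=f$ is supported in a fixed ball $\mathcal B$, then
$$\|U\|_{1,\mathcal B}\le C_{\mathcal B}\,k\,\|f\|_{\mathcal B}.\tag{7}$$

The solution $u$ with source $f$ is the restriction of such a $U$. Multiply $U$ by a fixed smooth cutoff equal to $1$ on $\Omega$. By (7), the resulting extension $v$ of $u$ satisfies $\|Pv\|_{\mathbb R^d}\le C\|f\|$ and $\|v\|_{\mathbb R^d}\le Ck\|f\|$.

Take $L=\lceil2\log k/\log\log k\rceil$, so that $(C/L)^L\le1/k$ for large $k$. Lemma 5 gives
$$\operatorname{dist}(u,V_h)\le C\sigma\|f\|.$$
The same bound holds for adjoint solutions, which are complex conjugates of outgoing ones.

We finish with Schatz's argument [19]. By duality, any Galerkin error $e=u-u_h$ satisfies $\|e\|\le C\sigma\|e\|_1$. By (A1),
$$2\alpha\|e\|_1^2\le M\|e\|_1\operatorname{dist}(u,V_h)+C\sigma^2\|e\|_1^2.$$
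For small $\sigma$ this gives uniqueness, hence existence, and $\|e\|_1\le(M/\alpha)\operatorname{dist}(u,V_h)$. Thus $E_m(V_h)\le C\sigma$. Fixing $\sigma$ small enough, independently of $k$, proves (ii). ∎

## 6. Proof of Theorem C

We need an elementary converse to the usual approximation estimate; compare [7, 14].

**Lemma 6.** Let $K$ be an $h$-regular simplex, let $v\in H^{p+2}(K)$, and let $q$ be a polynomial of degree at most $p$. Then
$$\eta\,|v|_{p+1,K}\le C\big(|v-q|_{1,K}+kh\,\eta\,|v|_{p+2,K}\big).$$

*Proof.* On the reference simplex, $|F|_{H^p}\le C(\|F\|_{L^2}+|F|_{H^{p+1}})$. Scale this inequality to $K$ and apply it to $F=\nabla(v-q)$. The derivatives of $q$ of order above $p$ vanish. ∎

**Step 1: a smooth adjoint quasimode.** The adjoint solution operator also has $L^2$ norm $\rho$. Choose $z_0$ and $g_0$ with
$$a(\cdot,z_0)=(\cdot,g_0),\qquad\|z_0\|=1,\qquad\|g_0\|\le2/\rho.$$
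Let $r\in H$ solve $\tilde a(\cdot,r)=(\cdot,g_0)$, so that $\|r\|_1\le C/\rho$. Put $z=z_0-r$ and $g=Sr$. For $v\in H$,
$$a(v,z)=(v,g_0)-\tilde a(v,r)+(Sv,r)=(v,g).$$
Since $\rho\ge ck$, Lemma 1 and (R) give, for large $k$,
$$\|g\|_p\le C/\rho,\qquad\|z\|\ge\tfrac12,\qquad\|z\|_{p+2}\le C.\tag{8}$$

**Step 2: $\operatorname{dist}(z,V_h)\ge c\eta$.** By (8) and the second inequality in (R), $|z|_1+|z|_2\ge c$. For $j=1,2$, the interpolation inequality on each $\Omega_i$ gives
$$|z|_j\le C\big(k^{-j}\|z\|+\|z\|^{1-j/(p+1)}|z|_{p+1}^{j/(p+1)}\big).$$
Hence $|z|_{p+1}\ge c$ for large $k$.

In a Lipschitz domain, the integral of $|F|^2$ over a boundary layer of width $t$ is at most $Ct\|F\|_{L^2}\|F\|_{H^1}$. Apply this to the derivatives of $z$ of order $p+1$. By (8), the region not covered by the simplices in (M) contributes at most $Ckh$ to $|z|_{p+1}^2$.

For small $kh$, the simplices therefore carry at least half of $|z|_{p+1}^2$. Squaring Lemma 6 and summing over them gives
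$$c\eta\le C\big(\operatorname{dist}(z,V_h)+kh\,\eta\big).$$
The claim follows when $c_0$ is small.

**Step 3.** Apply Lemma 2 to $z$ and $g$. We have $c\eta\le\|y\|_1\le C$, so (5) gives
$$\|e\|\ge c\rho\eta\,\|y\|_1,\qquad\|e\|_1\ge c(\eta+\rho\eta^2).\tag{9}$$
The function $w=e-y$ has source $Sy$. By (R) and Lemma 1,
$$\|w\|_{p+1}\le C(\|e\|+\|y\|).$$
Therefore $\|u\|_{p+1}\le C(1+\|e\|_1)$. Together with (9), this proves (3).

Finally, $u-\Pi z=y+w$. Using (M) and then (9),
$$\operatorname{dist}(u,V_h)\le\|y\|_1+C\eta\|w\|_{p+1}\le C\big(\|y\|_1+\eta\|e\|\big)\le C\Big(\frac1{\rho\eta}+\eta\Big)\|e\|.$$
This proves (4). ∎

## 7. Proofs of Theorem D and Corollary E

Here the solution is given, so we cannot modify the source as in Lemma 2. Instead we localise the identity behind that lemma. In the proof of Theorem D, norms without a stated domain are taken over $\mathbb R^d$.

### Proof of Theorem D

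Normalise so that $\|u\|_{1,G}=1$. Put $e=u-u_h$ and $E=\|e\|_{1,G}$. We may assume $E\le1$, so that $\|u_h\|_{1,G}\le2$.

Fix open sets $G_0\Subset G_1\Subset G_2\Subset G$. Fix $\chi,\chi_1\in C_c^\infty(G;[0,1])$ with $\chi=1$ on $G_2$ and $\chi_1=1$ near $\operatorname{supp}\chi$. Take $c_0\le1$, so that $h\le1/k$. For large $k$, the elements meeting $G_1$ lie in $G_2$, and the elements meeting $\operatorname{supp}\chi_1$ lie in $G$.

Let $I_h$ be the nodal interpolant. We use two standard estimates. The first is superapproximation [18]:
$$\|(1-I_h)(\chi w_h)\|_1\le Ck^{-1}\|w_h\|_G\qquad(w_h\in X_h).\tag{10}$$
To see this, replace $\chi$ by $\chi-\chi(x_K)$ on an element $K$, where $x_K\in K$. Inverse estimates then bound the interpolation error by $Ch\|w_h\|_K$ and its gradient by $C\|w_h\|_K$.

The second estimate is
$$\|\psi-I_h\psi\|_{1,G}\le C\eta\|\psi\|\qquad\text{if }\operatorname{supp}\hat\psi\subset\{|\xi|\le2k\}.\tag{11}$$
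It follows from the Bramble–Hilbert lemma and the bounds $|\psi|_{H^l}\le C_lk^l\|\psi\|$.

**Step 1: the best approximation.** For a smooth cutoff $\phi$ supported in $G$, we have $(P+2)(\phi u)=2\phi u+[P,\phi]u$. Also $\|F\|_{j+2}\le C\|(P+2)F\|_j$ on $\mathbb R^d$. Induction with nested cutoffs gives $\|u\|_{p+2,G_2}\le C$.

Take $\phi\in C_c^\infty(G_1;[0,1])$ equal to $1$ on $G_0$. Integrating by parts $p+1$ times,
$$\kappa^2\le(u,\phi u)=\big((-k^{-2}\Delta)^{p+1}u,\ \phi u\big)\le C|u|_{p+1,G_1}.$$
Square Lemma 6 and sum over the elements meeting $G_1$. For small $c_0$ this gives
$$\min_{v_h\in X_h}\|u-v_h\|_{1,G_2}\ge c\eta.\tag{12}$$
In particular, $E\ge c\eta$.

**Step 2: localised orthogonality.** Put $v=\chi e$, so that $\|v\|_1\le CE$. For $w_h\in X_h$,
$$a_0(v,w_h)=a_0(e,\chi w_h)+k^{-2}\int\big(e\,\nabla\chi\cdot\nabla\bar w_h-\bar w_h\,\nabla e\cdot\nabla\chi\big).$$
The hypotheses give $a_0(e,I_h(\chi w_h))=0$. Hence, by (10),
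$$|a_0(v,w_h)|\le Ck^{-1}E\,\|w_h\|_{1,G}.\tag{13}$$

Now write
$$v=\chi u-I_h(\chi u_h)-(1-I_h)(\chi u_h),$$
and insert this in the second argument of $a_0(v,v)$. The first term is $(v,P(\chi u))$, and $\|P(\chi u)\|\le C/k$. The second is bounded by (13), and the third by (10). Therefore
$$|a_0(v,v)|\le Ck^{-1}E.\tag{14}$$

**Step 3: low frequencies.** Split $v=v_{\rm lo}+v_{\rm hi}$ by a sharp Fourier cutoff at $|\xi|=2k$. Put
$$\psi=Pv_{\rm lo},\qquad q=\chi_1(\psi-I_h\psi).$$
By (11), $\|q\|_1\le C\eta\|\psi\|$ and $\|I_h\psi\|_{1,G}\le C\|\psi\|$. Since $\chi_1=1$ near $\operatorname{supp}v$,
$$\|\psi\|^2=a_0(v,\psi)=a_0(v,I_h\psi)+a_0(v,q)=a_0(v,I_h\psi)+(\psi,q)+a_0(v_{\rm hi},q).$$
By (13), the right side has modulus at most
$$C\big(k^{-1}E+\eta\|\psi\|+\eta\|v_{\rm hi}\|_1\big)\|\psi\|.$$
For small $c_0$ we can absorb the middle term, which gives
$$\|\psi\|\le C\big(k^{-1}E+\eta\|v_{\rm hi}\|_1\big).\tag{15}$$

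**Step 4: high frequencies.** The form $a_0$ is coercive on frequencies $|\xi|\ge2k$:
$$\tfrac35\|v_{\rm hi}\|_1^2\le a_0(v_{\rm hi},v_{\rm hi})=a_0(v,v)-(\psi,v_{\rm lo}).$$
Use (14), (15), the bound $\|v_{\rm lo}\|\le E\le1$, and Young's inequality. This gives
$$\|v_{\rm hi}\|_1^2\le C\big(k^{-1}E+\eta^2E^2\big).\tag{16}$$

**Step 5: conclusion.** On $G_2$ we have $v=u-u_h$, so
$$u-(u_h+I_hv_{\rm lo})=v_{\rm hi}+(v_{\rm lo}-I_hv_{\rm lo}).$$
Bound the left side from below by (12). Bound the right side from above by (16) and (11). The result is
$$\eta^2\le C\big(k^{-1}E+\eta^2E^2\big).$$
So either $E\ge c$ or $E\ge ck\eta^2$. Combined with $E\ge c\eta$, this proves the theorem. ∎

### Proof of Corollary E

Write $u=u^I+u^S$, where $u^I=e^{ik\theta\cdot x}$ and $u^S$ is outgoing. Let $G=\{R_1<|x|<R_4\}$ be the given annulus, and let $G_0=\{R_2<|x|<R_3\}\Subset G$. Choose $\zeta\in C_c^\infty(\{|x|<R_3\})$ equal to $1$ near $\{|x|\le R_2\}$.

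The function $u-(1-\zeta)u^I$ is the solution with source $[P,\zeta]u^I$, and $\|[P,\zeta]u^I\|_p\le C/k$. Since $\rho\le Ck$, hypothesis (R) gives $\|u\|_{p+1}\le C$.

Next we show that $\|u\|_{G_0}\ge c$. Fix $\phi\in C_c^\infty(\{|x|<R_1\})$ with $\int\phi=1$. Let $U$ be the outgoing free-space solution of $PU=k^{-1}\phi\,\overline{u^I}$, and put $F=[P,\zeta]U$. Then $F$ is supported in $G_0$, and $\|F\|\le C/k$ by (7).

Since $F=P(\zeta U)-PU$ and $Pu^I=0$, we have $\int u^IF=-1/k$. We also have $F=-P((1-\zeta)U)$. Both $u^S$ and $U$ are outgoing, so Green's formula gives $\int u^SF=0$. Hence
$$k^{-1}=\Big|\int uF\Big|\le Ck^{-1}\|u\|_{G_0}.$$

Thus $\|u\|_{G_0}\asymp\|u\|_1\asymp\|u\|_{p+1}\asymp1$, uniformly in $\theta$. Theorem D gives the lower bound in the corollary, and (2) gives the upper bound. ∎

## References

1. M. Ainsworth, Discrete dispersion relation for $hp$-version finite element approximation at high wave number, *SIAM J. Numer. Anal.* 42 (2004).
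2. I. Babuška and S. Sauter, Is the pollution effect of the FEM avoidable for the Helmholtz equation considering high wave numbers?, *SIAM J. Numer. Anal.* 34 (1997).
3. T. Chaumont-Frelet and S. Nicaise, Wavenumber explicit convergence analysis for finite element discretizations of general wave propagation problems, *IMA J. Numer. Anal.* 40 (2020).
4. G. Chen, H. Wu and L. Xu, A hybridizable discontinuous Galerkin method for the indefinite time-harmonic Maxwell equations, arXiv preprint, first posted March 2019.
5. Y. Du and H. Wu, Preasymptotic error analysis of higher order FEM and CIP-FEM for Helmholtz equation with high wave number, *SIAM J. Numer. Anal.* 53 (2015).
6. X. Feng and H. Wu, Discontinuous Galerkin methods for the Helmholtz equation with large wave number, *SIAM J. Numer. Anal.* 47 (2009).
7. J. Galkowski, Lower bounds for piecewise polynomial approximations of oscillatory functions, arXiv:2211.04757.
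8. J. Galkowski, Frequency-explicit error analysis for the Helmholtz FEM with a Cartesian PML, arXiv:2612.07684.
9. J. Galkowski, M. Meliani and E. A. Spence, The $hp$-FEM does not suffer from the pollution effect for piecewise-smooth Helmholtz problems with Gevrey regularity at boundaries, arXiv:2607.16073.
10. J. Galkowski, M. Rachh and E. A. Spence, Helmholtz boundary integral methods and the pollution effect, arXiv:2507.22797.
11. J. Galkowski and E. A. Spence, Sharp preasymptotic error bounds for the Helmholtz $h$-FEM, *SIAM J. Numer. Anal.* 63 (2025); arXiv:2301.03574.
12. J. Galkowski and E. A. Spence, Numerical analysis of the high-frequency Helmholtz equation using semiclassical analysis, arXiv:2511.15287.
13. F. Ihlenburg and I. Babuška, Finite element solution of the Helmholtz equation with high wave number. Part I, *Comput. Math. Appl.* 30 (1995); Part II, *SIAM J. Numer. Anal.* 34 (1997).
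14. Q. Lin, H. Xie and J. Xu, Lower bounds of the discretization error for piecewise polynomials, *Math. Comp.* 83 (2014); arXiv:1106.4395.
15. W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.
16. J. M. Melenk and I. Babuška, The partition of unity finite element method: basic theory and applications, *Comput. Methods Appl. Mech. Engrg.* 139 (1996).
17. J. M. Melenk and S. Sauter, Convergence analysis for finite element discretizations of the Helmholtz equation with Dirichlet-to-Neumann boundary conditions, *Math. Comp.* 79 (2010).
18. J. A. Nitsche and A. H. Schatz, Interior estimates for Ritz–Galerkin methods, *Math. Comp.* 28 (1974).
19. A. H. Schatz, An observation concerning Ritz–Galerkin methods with indefinite bilinear forms, *Math. Comp.* 28 (1974).
20. L. Zhu and H. Wu, Preasymptotic error analysis of CIP-FEM and FEM for Helmholtz equation with high wave number. Part II: $hp$ version, *SIAM J. Numer. Anal.* 51 (2013).
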